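# Sharp transient bounds for $\mathcal L_1$ adaptive control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Hovakimyan proved that the $\mathcal L_1$ adaptive controller with adaptation gain $\Gamma$ stays within $O(\Gamma^{-1/2})$ of its reference system, provided the unknown parameters are constant or have a bounded derivative. We improve this theorem in two directions for the same algorithm, assuming that the true parameters lie strictly inside the projection set.

First, we find the exact rate along a nondegenerate reference trajectory. It is $\Gamma^{-1}$ if the trajectory stays away from the origin, and $\Gamma^{-2/3}$ for a step response from rest with a first-order filter. Second, we remove the derivative bound: the parameters may be arbitrary measurable functions. We determine the worst-case error up to a constant factor, jointly in the gain, the parameter speed and the roughness of the command. For the standard variant with a disturbance estimate, the state error is $O(\Gamma^{-1})$ along every trajectory when the parameters are Lipschitz.

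## 1. Setting and known results

We write $|\cdot|$ for the Euclidean norm, $\|f\|=\sup_{t\ge0}|f(t)|$, and $\|f\|_I$ for the supremum over an interval $I$. The zero-state response of a transfer function $F$ to $f$ is $F[f]$.

Let $A_m$ be Hurwitz, $b\ne0$, $k_g\neq0$, and $A_m^\top P+PA_m=-Q$ with $Q>0$. Let $C(s)$ be a stable rational filter with $C(0)=1$ and relative degree $d\ge1$. Put $H=(sI-A_m)^{-1}b$ and $\bar G=H(C-1)$.

**Controller A** is the controller of [1]. The closed loop is
$$
\begin{aligned}
\dot x&=A_mx+b(u_a-\theta(t)^\top x), & x(0)&=x_0,\\
\dot{\hat x}&=A_m\hat x+b(u_a-\hat\theta^\top x), & \hat x(0)&=x_0,\\
\dot{\hat\theta}&=\Gamma\,\mathrm{Proj}(\hat\theta,xe), & e&=b^\top P\tilde x,\quad \tilde x=\hat x-x,\\
u_a&=C[\hat\theta^\top x+k_gr], & u&=u_a-K^\top x .
\end{aligned}
$$
The *reference system* $(x_{\rm ref},u_{\rm ref})$ is the same plant, started at $x_0$, with $\theta$ in place of $\hat\theta$ in the control law. Set
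$$\Delta_x=x-x_{\rm ref},\qquad \Delta_u=u-u_{\rm ref},\qquad\tilde\theta=\hat\theta-\theta .$$

With the regressor $\varphi=x$, the estimator has the form
$$
\dot{\tilde x}=A_m\tilde x+bw,\quad \tilde x(0)=0,\qquad w=(\theta-\hat\theta)^\top\varphi,\qquad \dot{\hat\theta}=\Gamma\varphi e-\nu, \tag{1}
$$
where $\nu$ is the correction made by the projection.

### Standing assumptions

**(P) Projection.** There are compact convex sets $\Omega\subset\Omega_1$ such that $\hat\theta(t)\in\Omega_1$ and $(\hat\theta-\vartheta)^\top\nu\ge0$ for all $\vartheta\in\Omega$. In particular, $\nu=0$ while $\hat\theta\in\operatorname{int}\Omega$.

This holds for projection onto the tangent cone of $\Omega$, for the smooth projection used in [3], and for blockwise products of these. Solutions are absolutely continuous. For these operators they exist for all time, because $\hat\theta$ is bounded and the other equations are linear given $\hat\theta$. Let $D=\operatorname{diam}\Omega_1$.

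**(M) Margin.** The function $\theta(\cdot)$ is measurable and takes values in a compact set $\Theta\subset\operatorname{int}\Omega$.

Cover $\Theta$ by finitely many open cubes with closures in $\Omega$, and let $\vartheta_1,\dots,\vartheta_J$ be their vertices. Fix $\delta>0$ such that the convex hull of these vertices contains the closed $\delta$-neighbourhood of $\Theta$. Then
$$
\max_j\vartheta_j^\top y\ \ge\ \theta^\top y+\delta|y|\qquad\text{for all }\theta\in\Theta\text{ and all }y. \tag{2}
$$

**(S) Stable reference loop.** For every bounded continuous $f$, the solution of $z=\bar G[\theta^\top z]+f$ satisfies $\|z\|\le S\|f\|$.

By the small-gain argument, the condition $\|\bar G\|_{\mathcal L_1}\max_\Theta\sum_i|\theta_i|<1$ of [1] gives (S) with one constant $S$ for all $\Theta$-valued $\theta(\cdot)$. For constant $\theta$, (S) says that $(I-\bar G\theta^\top)^{-1}$ is stable.

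Assumption (M) is not made in [1]. The designer can always meet it by projecting onto a slightly larger set, and this does not affect (S). Section 4.4 shows that the faster rates can fail without it.

Unless stated otherwise, $c$ and $c'$ denote positive constants that depend only on the fixed data above and on the polynomial $q$ introduced below. They never depend on $\Gamma$.

### Best previous results

The main theorem of [1] (Theorem 4) gives $\|\Delta_x\|+\|\Delta_u\|\le c\Gamma^{-1/2}$ for constant $\theta$. For $|\dot\theta|\le L$, Theorem 5 of [1] gives
$$
\|\Delta_x\|+\|\Delta_u\|\le c\sqrt{(1+L)/\Gamma}. \tag{3}
$$

Later work on this adaptation law enlarged the class of plants and kept this order.

- Cao and Hovakimyan [2] added a disturbance and an unknown input gain; see also the monograph [3]. For constant $\theta$ and a first-order filter, [2] also replaced the $\mathcal L_1$ condition by stability of the reference loop. We therefore claim no novelty for (S).
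- Snyder, Zhao and Hovakimyan [4] treated switched systems, with predictor resets and with derivative bounds between switches. Their Theorem 9 displays $1/\Gamma$, but its proof bounds the *squared* norm by that quantity, and their summary states the rate $\Gamma^{-1/2}$.

Other guarantees use a different estimator, such as a piecewise-constant law [5] or a predictor with error feedback [6]. Ortega and Panteley [7] showed that the reference controller can itself be implemented as a linear controller.

To my knowledge, (3) is the best known general bound for the projection-based algorithm. I know of no matching lower bound, and of no bound tending to zero with $1/\Gamma$ when $L=\infty$.

## 2. New results

### 2.1 The exact rate along a given trajectory

Call $x_{\rm ref}$ **$\kappa$-nondegenerate**, for an integer $\kappa\ge0$, if $x_{\rm ref},\dots,x_{\rm ref}^{(\kappa)}$ exist and are Lipschitz on $[0,\infty)$, and
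$$\inf_{t\ge0}\ \max_{0\le j\le\kappa}|x_{\rm ref}^{(j)}(t)|>0 .$$
This is a property of the linear reference system alone. It does not require persistent excitation.

**Theorem 1.** Consider Controller A with $\theta$ constant or Lipschitz. Let $x_{\rm ref}$ be $\kappa$-nondegenerate. In this theorem the constants may also depend on $x_{\rm ref}$, $\theta(\cdot)$ and $\hat\theta(0)$.

(a) For $\Gamma\ge1$,
$$\|\Delta_x\|\le c\,\Gamma^{-\frac12-\frac1{2\kappa+2}} .$$
If $d\ge2$, the same bound holds for $\|\Delta_u\|$.

(b) Suppose also that $\theta$ is constant, $|\tilde\theta(0)|<\delta$, and $x_{\rm ref}(t)=vt^\kappa+O(t^{\kappa+1})$ as $t\to0$, with $v^\top\tilde\theta(0)\ne0$. Then, for large $\Gamma$, both errors are at least $c'\Gamma^{-\frac12-\frac1{2\kappa+2}}$. If $d=1$, then moreover $\|\Delta_u\|\ge c'\Gamma^{-1/2}$.

**Corollary.** Let $\theta$ be constant and let $x_0$ be arbitrary.

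(i) Let $r$ be a trigonometric polynomial, with $C(i\omega)\ne0$ at one of its frequencies $\omega$. Then $x_{\rm ref}$ is $\kappa$-nondegenerate for some $\kappa$, so the exponent $1/2$ of [1] is strictly improved for $\Delta_x$.

(ii) If $C=\omega_c/(s+\omega_c)$ and $r$ is a nonzero constant, then $\|\Delta_x\|=O(\Gamma^{-2/3})$. This order is exact when $x_0=0$, $|\tilde\theta(0)|<\delta$ and $b^\top\tilde\theta(0)\neq0$.

### 2.2 Arbitrarily fast parameters

Fix a real monic polynomial $q$ of degree $k\ge0$. For $0\le R<\infty$, let $\mathcal R(q,R)$ be the set of commands $r\in W^{k,\infty}_{\rm loc}[0,\infty)$ with $|q(d/dt)r|\le R$ almost everywhere.

For $q=1$ this just means $|r|\le R$. Steps, ramps and sums of sinusoids of given frequencies have $R=0$ for a suitable $q$, whatever their amplitude.

**Theorem 2.** Consider Controller A, and put $m=d+k+1$.

(a) For every measurable $\theta(\cdot)$ satisfying (M) and (S), every $x_0$, every $r\in\mathcal R(q,R)$ and every $\Gamma>0$,
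$$
\|\Delta_x\|+\|\Delta_u\|\le c\Big(\Gamma^{-1/2}+R^{\frac1{2m+1}}\,\Gamma^{-\frac m{2m+1}}\Big).
$$

(b) Fix $\hat\theta(0)\in\operatorname{int}\Theta$, and let (S) hold with one constant for all $\Theta$-valued $\theta(\cdot)$. Let $\mathcal E$ be the supremum of $\|\Delta_x\|$ over all $x_0$, all $r\in\mathcal R(q,R)$ and all $L$-Lipschitz $\theta:[0,\infty)\to\Theta$. Here $L=\infty$ means that $\theta$ is only measurable. Then
$$
\mathcal E\ \asymp\ \sqrt{\frac{1+\min\{L,\ (\Gamma R^2)^{1/(2m+1)}\}}{\Gamma}},
$$
with constants independent of $\Gamma>0$, $R\ge0$ and $L\in[0,\infty]$. The same holds for $\|\Delta_u\|$.

Thus, for steps and sinusoids, the factor $L$ in (3) can be deleted. For merely bounded commands and a first-order filter, the exact worst-case rate over measurable parameters is $\Gamma^{-2/5}$.

The case $L=0$ shows that $\Gamma^{-1/2}$ cannot be improved uniformly over all trajectories of Controller A. The constants in Theorem 1 must therefore depend on the trajectory.

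### 2.3 The controller with a disturbance estimate

**Controller B** is that of [2], with the signs of $\theta$ and $\sigma$ reversed. The plant and control law are
$$
\dot x=A_mx+b(\gamma u-\theta(t)^\top x-\sigma(t)),\qquad u=\mathcal D[\hat\theta^\top x+\hat\sigma-\hat\gamma u+k_gr].
$$
Here $\gamma>0$ is an unknown constant, and $C=\gamma\mathcal D/(1+\gamma\mathcal D)$ is a filter as in Section 1. The predictor is
$$\dot{\hat x}=A_m\hat x+b(\hat\gamma u-\hat\theta^\top x-\hat\sigma),\qquad \hat x(0)=x_0 .$$
The estimator is (1), with parameter vector $(\theta,\sigma,\gamma)$ and regressor $\varphi=(x,1,-u)$. Assumptions (P) and (M) refer to this full vector. The reference control is defined by $\gamma u_{\rm ref}=C[\theta^\top x_{\rm ref}+\sigma+k_gr]$. Constants may depend on $\gamma$.

**Theorem 3.** For Controller B, every $x_0$ and every $\Gamma>0$, the following hold.

(a) If $(\theta,\sigma)$ is $L$-Lipschitz, then for every locally bounded measurable $r$,
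$$\|\Delta_x\|\le c\,(1+L)/\Gamma .$$
The same holds for $\|\Delta_u\|$ if $d\ge2$. The order $1/\Gamma$ is exact as $\Gamma\to\infty$ if the parameters are constant, $r$ is bounded, the initial parameter error is less than $\delta$, and $w(0)\ne0$.

(b) If $(\theta,\sigma)$ is only measurable and $r\in\mathcal R(q,R)$, then
$$\|\Delta_x\|+\|\Delta_u\|\le c\sqrt{(1+R^{1/(d+k)})/\Gamma}.$$

Up to a constant, the state bound in (a) is the square of the known bound (3). It applies to the plant of [1], with the same reference trajectory: take $\gamma=1$, $\sigma=0$, $\mathcal D=C/(1-C)$, and let $u$ play the role of $u_a$.

### Sources of the ideas

That a high-gain projected gradient law acts like a relay is the idea behind the binary MRAC of Hsu and Costa [8]; see [9] for recent work. Comparison with frozen parameter values is familiar from regret analysis [10] and from the congelation of variables [11]. Bounding a reflection term by means of an interior ball is standard for the Skorokhod problem [12]. Section 4 uses van der Corput's splitting, and Lemma 4 uses de la Vallée Poussin's disconjugacy argument.

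The main new step in Theorem 2 is a comparison parameter chosen from the direction of the regressor. Its number of switches does not depend on $\theta(\cdot)$.

## 3. Two basic lemmas

Put $\beta=b^\top Pb$, $a^\top=b^\top PA_m$, $\alpha=\lambda_{\min}(Q)/\lambda_{\max}(P)$ and $W=\tilde x^\top P\tilde x$. From (1) and the Cauchy–Schwarz inequality,
$$
\dot e=a^\top\tilde x+\beta w,\qquad \dot W\le-\alpha W+2ew,\qquad e^2\le\beta W. \tag{4}
$$

Define
$$\langle e\rangle=\sup_{|I|\le1}\Big|\int_Ie\,dt\Big|\ \le\ \|e\|,$$
where $I$ ranges over intervals. Let $C_\infty=\lim_{s\to\infty}sC(s)$. It is nonzero exactly when $d=1$.

**Lemma 1.** For every $T$, we have $\|\tilde x\|_{[0,T]}\le c\|e\|_{[0,T]}$. For Controller A,
$$
\|\Delta_x\|+\|\Delta_u+C_\infty e/\beta\|\le c\langle e\rangle, \tag{5}
$$
$$
\|C[e]\|_{[0,1]}\le c\|\Delta_x\|_{[0,1]}\le c'\|\Delta_u\|_{[0,1]}. \tag{6}
$$

*Proof.* Let $\Pi=I-bb^\top P/\beta$ be the $P$-orthogonal projection onto $\ker b^\top P$. Then $z=\Pi\tilde x=\tilde x-be/\beta$ satisfies
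$$\dot z=\Pi A_mz+\Pi A_mb\,e/\beta,\qquad z(0)=0 .$$
On $\ker b^\top P$ we have $2z^\top P\Pi A_mz=-z^\top Qz$, so $\Pi A_m$ is Hurwitz there. Hence $\tilde x=be/\beta+F_0[e]$ with $F_0$ stable and strictly proper. This proves the first claim.

If $F$ is stable and strictly proper, then $\|F[e]\|\le c_F\langle e\rangle$. To see this, cut the convolution into intervals of length at most one and integrate by parts on each. The resulting series converges because the impulse response and its derivative decay exponentially.

Since $\hat\theta^\top x=\theta^\top x-w$ and $\tilde x=H[w]$, subtracting the reference system gives
$$
\Delta_x=\bar G[\theta^\top\Delta_x]-C[\tilde x],\qquad \Delta_u=-K^\top\Delta_x+C[\theta^\top\Delta_x]-C[w]. \tag{7}
$$
By (S), $\|\Delta_x\|\le S\|C[\tilde x]\|\le c\langle e\rangle$. By (4),
$$\beta C[w]=(sC)[e]-C[a^\top\tilde x]=C_\infty e+F_1[e],$$
with $F_1$ stable and strictly proper. This proves (5).

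The first inequality in (6) follows on multiplying the first identity in (7) by $b^\top P$. The second follows from Gronwall's inequality, because $\dot\Delta_x=(A_m+bK^\top-b\theta^\top)\Delta_x+b\Delta_u$ and $\Delta_x(0)=0$. ∎

**Inversion of the filter.** The function $1/C$ is a polynomial of degree $d$ plus a strictly proper, possibly unstable, rational function. On a bounded interval $[0,T]$, the inverse $C^{-1}$ is therefore a differential operator of order $d$ plus a convolution with a smooth kernel.

In particular, $C$ is injective on continuous signals on $[0,T]$. The same argument applies to any nonzero strictly proper scalar rational function.

The derivatives of $C[e]$ of order less than $d$ vanish at $0$. So integration by parts and (6) give
$$
\Big|\int_0^1\zeta e\,dt\Big|\le c_\zeta\|C[e]\|_{[0,1]}\le c'_\zeta\|\Delta_x\| \tag{8}
$$
for every smooth $\zeta$ on $[0,1]$ that vanishes near $1$.

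**Lemma 2.** If the parameter in (1) is $L$-Lipschitz, then for any regressor $\varphi$,
$$
\|\tilde x\|^2\le \frac{c(1+L)}\Gamma,\qquad \Big|\int_I\varphi e\,dt\Big|\le\frac{c(1+L)}\Gamma\quad\text{for }|I|\le1 .
$$
If $L=0$, then also $|\tilde\theta(t)|\le|\tilde\theta(0)|$.

*Proof.* Where $\nu\ne0$, take $\vartheta=\theta+\delta\nu/|\nu|$ in (P). This gives $\tilde\theta^\top\nu\ge\delta|\nu|$. Thus $V=\Gamma W+|\tilde\theta|^2$ satisfies
$$
\dot V\le-\alpha\Gamma W-2\delta|\nu|+2DL .
$$
Since $\Gamma W\ge V-D^2$ and $V(0)=|\tilde\theta(0)|^2\le D^2$, we get $V\le D^2+2DL/\alpha$. This is the classical first bound. If $L=0$, then $V$ is nonincreasing, which gives the last claim.

Integrating the same inequality over $I$ gives $2\delta\int_I|\nu|\le\sup V+2DL$. Finally, (1) gives $\Gamma|\int_I\varphi e|\le D+\int_I|\nu|$. ∎

## 4. Proof of Theorem 1 and the Corollary

Put $h=\Gamma^{-1/(2\kappa+2)}\le1$, so that $h^{\kappa+1}=\Gamma^{-1/2}$. By Lemmas 1 and 2, the signals $\tilde x$, $e$ and $\Delta_x$ are $O(\Gamma^{-1/2})$. Since $x_{\rm ref}e=xe-\Delta_xe$, Lemma 2 gives
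$$
\Big|\int_Ix_{\rm ref}\,e\,dt\Big|\le c/\Gamma\qquad(|I|\le1). \tag{9}
$$

### 4.1 Upper bound

By (5), it suffices to prove $\langle e\rangle\le ch\Gamma^{-1/2}$.

Nondegeneracy provides $\ell\in(0,1]$ and $\mu>0$ with the following property. On each interval $I$ of length at most $\ell$, some coordinate $f$ of $x_{\rm ref}$ and some $j\le\kappa$ satisfy $|f^{(j)}|\ge\mu$ throughout $I$. It is enough to bound $\int_Ie$ on such intervals.

If $j=0$, then $1/f$ is bounded and Lipschitz on $I$, uniformly in $I$. Integrate $e=(1/f)(fe)$ by parts and use (9). This gives $|\int_Ie|\le c/\Gamma\le ch\Gamma^{-1/2}$.

If $j\ge1$, Rolle's theorem splits $I$ into at most $j$ pieces on which $f$ is monotone. On each piece, $\{|f|<h^\kappa\}$ is an interval, of length $\ell'$ say. A $j$-th finite difference across this interval gives $\mu(\ell'/j)^j\le2^jh^\kappa$. Hence $\ell'\le ch$, and this interval contributes at most $ch\Gamma^{-1/2}$.

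The rest of the piece consists of at most two intervals. On each of them, $1/f$ is monotone and $|1/f|\le h^{-\kappa}$. By the second mean value theorem and (9), they contribute at most $c/(\Gamma h^\kappa)=ch\Gamma^{-1/2}$. This proves (a).

### 4.2 Lower bound

By Lemma 2, $|\tilde\theta|<\delta$ at all times, so $\nu\equiv0$. Define
$$Y_1(s)=\sqrt\Gamma\,e(hs),\qquad Y_2(s)=v^\top\tilde\theta(hs).$$
For bounded $s$ we have $h^{-\kappa}x(hs)=vs^\kappa+O(h)$, because $\Delta_x=O(h^{\kappa+1})$. Equations (1) and (4) become
$$
Y_1'=-\beta s^\kappa Y_2+O(h),\qquad Y_2'=|v|^2s^\kappa Y_1+O(h),\qquad Y_1(0)=0 .
$$
By Gronwall's inequality, as $\Gamma\to\infty$,
$$
Y_1(s)\to Y_*(s)=-\frac{\sqrt\beta\;v^\top\tilde\theta(0)}{|v|}\,\sin\frac{\sqrt\beta\,|v|\,s^{\kappa+1}}{\kappa+1} \tag{10}
$$
locally uniformly. Hence $\|e\|\ge c'\Gamma^{-1/2}$ for large $\Gamma$. Since $\langle e\rangle=o(\Gamma^{-1/2})$, (5) proves the claim about $\Delta_u$ for $d=1$.

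Choose a small $t_*\in(0,1)$ and a smooth nonincreasing $\zeta$ that equals $1$ near $0$ and vanishes for $t\ge t_*$. By (6) and (8), it remains to prove
$$\liminf_{\Gamma\to\infty}\ \frac{\sqrt\Gamma}h\Big|\int\zeta e\,dt\Big|>0 . \tag{11}$$

*Case $\kappa\ge1$.* For small $t_*$, the function $f=v^\top x_{\rm ref}$ is increasing on $(0,t_*]$, and $f(t)\ge c't^\kappa$ there. So $\zeta/f$ is nonnegative and nonincreasing. For fixed $s_0>0$, the second mean value theorem and (9) give
$$\Big|\int_{hs_0}^{t_*}\zeta e\,dt\Big|\le \frac{c}{\Gamma (hs_0)^{\kappa}}=\frac{ch}{\sqrt\Gamma}\,s_0^{-\kappa}.$$
Use (10) on $[0,s_0]$, let $\Gamma\to\infty$, and then let $s_0\to\infty$. This yields
$$\frac{\sqrt\Gamma}{h}\int\zeta e\,dt\to\int_0^\infty Y_*(s)\,ds .$$
The limit is nonzero, because $\int_0^\infty\sin(s^{\kappa+1})\,ds$ is an alternating sum of terms that decrease strictly to zero.

*Case $\kappa=0$.* The function $g=x_{\rm ref}/|x_{\rm ref}|^2$ is bounded and Lipschitz. Also
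$$g^\top\dot{\tilde\theta}=\Gamma e+\Gamma(g^\top\Delta_x)e=\Gamma e+O(1).$$
Multiply by $\zeta$ and integrate by parts:
$$
\Gamma\int\zeta e\,dt=-g(0)^\top\tilde\theta(0)-\int\dot\zeta\,g^\top\tilde\theta\,dt+O(t_*).
$$
The constant in $O(t_*)$ does not depend on $\Gamma$ or $\zeta$.

By (4), $x_{\rm ref}^\top\tilde\theta=-\dot e/\beta+O(\Gamma^{-1/2})$. One more integration by parts shows that the integral on the right is $O(\Gamma^{-1/2})$ for fixed $\zeta$. Since $g(0)^\top\tilde\theta(0)\neq0$, (11) holds once $t_*$ is small. ∎

### 4.3 Proof of the Corollary

(i) In the Laplace domain,
$$x_{\rm ref}=(I-\bar G\theta^\top)^{-1}\big(k_gHCr+(sI-A_m)^{-1}x_0\big).$$
So $x_{\rm ref}$ is a trigonometric polynomial $x_s$ plus a decaying exponential polynomial, and all its derivatives are bounded. We have $x_s\not\equiv0$, because $H(i\omega)C(i\omega)\neq0$ at one frequency of $r$.

All coordinates of $x_{\rm ref}$ and $x_s$ solve one monic constant-coefficient differential equation, of order $N$ say. By uniqueness, the vector $(x_{\rm ref},\dots,x_{\rm ref}^{(N-1)})$ never vanishes. As $t\to\infty$, it approaches the corresponding vector for $x_s$.

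The latter is bounded away from zero. Indeed, it is an injective Vandermonde image of the Fourier terms of $x_s$, and these have constant norms. Hence $\kappa=N-1$ works.

(ii) Along the reference system,
$$bu_a=\dot x-(A_m-b\theta^\top)x,\qquad \omega_ck_gr=\dot u_a+\omega_cu_a-\omega_c\theta^\top x .$$
So the nonzero constant $r$ is a fixed linear function of $(x_{\rm ref},\dot x_{\rm ref},\ddot x_{\rm ref})$, and $\kappa=2$ works. If $x_0=0$, then $x_{\rm ref}=\tfrac12\omega_ck_gr\,b\,t^2+O(t^3)$, and Theorem 1(b) applies. ∎

### 4.4 The margin is needed in Theorem 1

Take a scalar plant with $b=1$ and tangent-cone projection onto $\Omega=[0,1]$. Let $\theta=1$, $\hat\theta(0)=1/2$ and $\inf x_{\rm ref}>0$. The classical bound (3) still holds, so $x>0$ for large $\Gamma$.

The rescaling of Section 4.2 shows that $\hat\theta$ reaches $1$ at a time $t_1=O(\Gamma^{-1/2})$, with $e(t_1)\ge c'\Gamma^{-1/2}$. Afterwards $\hat\theta\equiv1$ and $e(t)=e(t_1)\exp(A_m(t-t_1))$. By (8), $\|\Delta_x\|\ge c'\Gamma^{-1/2}$ for large $\Gamma$.

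## 5. Proof of Theorem 2(a)

The following proposition concerns only the estimator (1). It uses no regularity of $\theta$.

**Proposition 3.** There are constants $\epsilon_0,c>0$ with the following property. Let $\tau\in(0,1]$, $\rho\ge0$ and $Z\ge1$. Suppose that on each compact interval $I$ with $|I|\le\tau$ there is a continuous vector function $p$ such that:

1. for every vector $y$, the function $y^\top p$ vanishes identically or has at most $Z$ zeros in $I$;
2. $\int_I|\varphi-p|\le\epsilon_0\int_I|\varphi|+\rho|I|$.

Then $\|e\|\le c\big(\sqrt{Z/(\Gamma\tau)}+\rho\big)$.

*Proof.* Fix $T$ and let $M=\|e\|_{[0,T]}$. We may assume $M>0$. All intervals below lie in $[0,T]$. By Lemma 1, $|a^\top\tilde x|\le c_1M$ there.

Let $\epsilon\in(0,1)$ be a constant chosen in Step 3. Set
$$\epsilon_0=\frac{\epsilon\delta}D,\qquad E=\frac{(J^2Z+1)D^2}{\Gamma\tau}+DM\rho .$$

**Step 1. If $|I|\le1$ and $|e|\ge\epsilon M$ on $I$, then $\int_Iew\le E$.**

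The sign of $e$ is constant on $I$. We treat $e>0$. The other case follows on negating $e$, $\varphi$ and $p$, which changes neither $ew$ nor $\varphi e$.

Split $I$ into at most $2/\tau$ intervals $I'$ of length at most $\tau$. On $I'$, take the function $p$ of the hypothesis. Let $\vartheta(t)$ be the vertex $\vartheta_j$ of least index that maximizes $\vartheta_j^\top p(t)$. Apply hypothesis 1 to the differences $\vartheta_i-\vartheta_j$. It shows that, after removing finitely many points, $I'$ consists of at most $J^2Z+1$ intervals on which $\vartheta$ is constant.

Write
$$ew=e(\theta-\vartheta)^\top\varphi+e(\vartheta-\hat\theta)^\top\varphi .$$

For the first term, $(\vartheta_j-\vartheta)^\top p\le0$ implies $(\vartheta_j-\vartheta)^\top\varphi\le D|\varphi-p|$ for every $j$. By (2),
$$(\theta-\vartheta)^\top\varphi\le-\delta|\varphi|+D|\varphi-p| .$$
Since $\epsilon M\le e\le M$, hypothesis 2 gives
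$$
\int_{I'}e(\theta-\vartheta)^\top\varphi\le-\delta\epsilon M\int_{I'}|\varphi|+DM\int_{I'}|\varphi-p|\le DM\rho|I'| .
$$

For the second term, consider an interval on which $\vartheta$ is constant. By (1) and (P),
$$\frac d{dt}|\hat\theta-\vartheta|^2\le-2\Gamma e(\vartheta-\hat\theta)^\top\varphi .$$
So the integral of the second term over that interval is at most $D^2/(2\Gamma)$. Summing these estimates proves Step 1.

**Step 2. For every interval $I=[t_0,t_1]$ with $|I|\le1$,**
$$
\int_Iew\le E':=(\epsilon^{-2}+2)E+c_2\big(\epsilon M^2+M\sqrt E\big), \tag{12}
$$
**where $c_2$ depends only on $\beta$ and $c_1$.**

Consider the components of the open set $\{t\in(t_0,t_1):|e(t)|>\epsilon M\}$. Call a component *long* if its length is at least $\epsilon^2$, or if it has $t_0$ or $t_1$ as an endpoint. There are at most $\epsilon^{-2}+2$ long components. By Step 1, each contributes at most $E$.

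From (4),
$$
\tfrac12\tfrac d{dt}e^2=\beta ew+e\,a^\top\tilde x. \tag{13}
$$
Any other component starts with $|e|=\epsilon M$ and has length less than $\epsilon^2$. Integrate (13) from its left endpoint and use Step 1. This gives, throughout that component,
$$e^2\le(1+2c_1)\epsilon^2M^2+2\beta E .$$
The same bound therefore holds on the whole complement $U$ of the long components in $(t_0,t_1)$.

The set $U$ is a finite union of intervals. At their endpoints inside $(t_0,t_1)$ we have $|e|=\epsilon M$. If one of them ends at $t_1$, then $|e(t_1)|\le\epsilon M$, since otherwise a long component would end there. So the increments of $e^2$ over these intervals sum to at most $\epsilon^2M^2$. By (13),
$$
\beta\int_Uew\le\tfrac12\epsilon^2M^2+c_1M\sqrt{(1+2c_1)\epsilon^2M^2+2\beta E}.
$$
This proves (12).

**Step 3. Conclusion.**

For $s\le t\le T$, (12) gives $\int_s^tew\le(t-s+1)E'$. By (4) and integration by parts,
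$$
W(t)\le2\int_0^t\exp(-\alpha(t-s))\,e(s)w(s)\,ds\le2(1+1/\alpha)E' .
$$
Hence $M^2\le2\beta(1+1/\alpha)E'$.

Choose $\epsilon$ so that $2\beta(1+1/\alpha)c_2\epsilon\le1/2$. Then $M^2\le c(E+M\sqrt E)$, and therefore
$$M^2\le cE\le c'\Big(\frac Z{\Gamma\tau}+M\rho\Big).$$
Solving this quadratic inequality gives the asserted bound on $M$. The bound does not depend on $T$. ∎

**Lemma 4.** Consider Controller A with $r\in\mathcal R(q,R)$. There are constants $\tau_0\in(0,1]$, $Z$ and $c$ such that the following holds. On every interval $I$ with $|I|\le\tau\le\tau_0$, there is a function $p$ satisfying hypothesis 1 of Proposition 3 and
$$
\int_I|\varphi-p|\le c\tau\int_I|\varphi|+cR\tau^m|I|. \tag{14}
$$

*Proof.* Let $\xi\in\mathbb R^N$ consist of $x$, the state of the filter, and $r,\dots,r^{(k-1)}$. The last block is absent if $k=0$. Then
$$
\dot\xi=\mathcal A\xi+\mathcal B\,q(d/dt)r+g,\qquad \varphi=\mathcal C\xi,\qquad |g|\le c|\varphi| .
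$$
The matrices $\mathcal A,\mathcal B,\mathcal C$ are fixed, and $g$ collects the terms containing $\theta^\top\varphi$ and $\hat\theta^\top\varphi$.

The transfer function $\mathcal C(sI-\mathcal A)^{-1}\mathcal B=k_gHC/q$ has relative degree $m$. So $|\mathcal C\exp(\mathcal At)\mathcal B|\le ct^{m-1}$ for $0\le t\le1$.

Let $t_0$ be the left endpoint of $I$, and put $p(t)=\mathcal C\exp(\mathcal A(t-t_0))\xi(t_0)$. Variation of constants gives
$$|\varphi-p|\le c\int_I|\varphi|+cR\tau^m\quad\text{on }I,$$
and (14) follows.

Each function $f=y^\top p$ solves the monic differential equation of order $N$ given by the characteristic polynomial of $\mathcal A$. Suppose $f$ has $N$ zeros in $I$. By Rolle's theorem, each $f^{(j)}$ with $j<N$ has a zero there, so
$$\|f^{(j)}\|_I\le\tau^{N-j}\|f^{(N)}\|_I .$$
The differential equation then gives $\|f^{(N)}\|_I\le c\tau\|f^{(N)}\|_I$. For small $\tau_0$ this forces $f\equiv0$. So $Z=N$ works. ∎

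To finish the proof of Theorem 2(a), decrease $\tau_0$ so that $c\tau_0\le\epsilon_0$ in (14). Put
$$\Lambda=(\Gamma R^2)^{1/(2m+1)},\qquad\tau=\frac{\tau_0}{1+\Lambda}.$$
Since $R=\Lambda^{m+1/2}\Gamma^{-1/2}$, we have $R\tau^m\le\sqrt{\Lambda/\Gamma}$. Proposition 3, with $\rho=cR\tau^m$, gives
$$
\|e\|\le c\sqrt{(1+\Lambda)/\Gamma}. \tag{15}
$$
Together with (5), this is Theorem 2(a). ∎

## 6. Proof of Theorem 2(b)

The upper bound follows from (5), (15) and Lemma 2.

For the lower bound, by (6) it suffices to bound $\|C[e]\|_{[0,1]}$ from below on some admissible trajectory. Write $\theta_c=\hat\theta(0)$. Constants in this section may depend on $\theta_c$.

### 6.1 The term $\Gamma^{-1/2}$

Take $r=0$, a constant $\theta\in\Theta\setminus\{\theta_c\}$, and $x_0=\Gamma^{-1/2}(\theta-\theta_c)$. Multiply the plant, predictor and filter states by $\sqrt\Gamma$.

While $\hat\theta\in\operatorname{int}\Omega$, the rescaled equations and initial data do not depend on $\Gamma$. So $\sqrt\Gamma\,e$ is a fixed function on a fixed initial interval. It is not identically zero, because $\dot e(0)=\beta w(0)\ne0$. Injectivity of $C$ gives $\|C[e]\|_{[0,1]}\ge c'\Gamma^{-1/2}$.

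### 6.2 An error of size $\sqrt{\omega/\Gamma}$ at frequency $\omega$

We make $x$ and $\theta$ oscillate in phase, so that their product has a nonzero mean while $\hat\theta$ hardly moves. We first choose the trajectory and then compute a command that produces it.

**The trajectory.** Fix a smooth $\chi\not\equiv0$ with compact support in $(0,1)$. Fix $a_0>0$ such that the closed ball of radius $a_0|b|$ about $\theta_c$ lies in $\Theta$. For $\omega\ge1$ and $\epsilon\in(0,1]$, put
$$
\eta=\epsilon\sqrt{\omega/\Gamma},\qquad \psi=\eta\chi\sin\omega t,\qquad X=H[\psi],
$$
$$
x=\dot X,\qquad\theta(t)=\theta_c+a_0b\sin\omega t,\qquad u_a=\dot\psi+\theta^\top x .
$$
These functions satisfy the plant equation with $x_0=0$. All estimates below hold on $[0,2]$, uniformly in $\epsilon$, $\omega$ and $\Gamma$.

Integration by parts gives $X=O(\eta/\omega)$. Therefore
$$x=b\psi+A_mX=b\psi+O(\eta/\omega).$$

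**The estimator.** Solve (1) with this $x$ and $\theta$, and with $\nu=0$. As long as $\hat\theta\in\Omega$, the signals $w$, $\tilde x$, $e$ and $\dot e$ are $O(\eta)$. Hence
$$
\hat\theta(t)-\theta_c=\Gamma\Big(X(t)e(t)-\int_0^tX\dot e\Big)=O(\Gamma\eta^2/\omega)=O(\epsilon^2).
$$
For small $\epsilon$, continuity shows that $\hat\theta$ stays in $\operatorname{int}\Omega$ on $[0,2]$. So this solution also obeys the projected law.

Differentiate $\dot x=A_mx+b\dot\psi$ and (1) repeatedly, and use $\Gamma\eta^2\le\omega$. By induction on $j$,
$$
|x^{(j)}|+|\tilde x^{(j)}|\le c_j\eta\omega^j,\qquad|\hat\theta^{(j)}|\le c_j\omega^j,\qquad|u_a^{(j)}|\le c_j\eta\omega^{j+1}.
$$

**The command.** The smooth signal $u_a$ vanishes near $0$, so $C^{-1}[u_a]$ is well defined and smooth on $[0,2]$. Let $\zeta$ be a fixed smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
$$r=\zeta\,\big(C^{-1}[u_a]-\hat\theta^\top x\big)/k_g .$$
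With this command, the signals above solve the closed loop on $[0,1]$. Since $C^{-1}$ has order $d$,
$$
|q(d/dt)r|\le c\eta\omega^m\le c\,\omega^{m+1/2}\Gamma^{-1/2},\qquad|\dot\theta|\le a_0|b|\omega .
$$
So there is a constant $c_*>0$ such that the trajectory is admissible whenever $1\le\omega\le c_*\min\{L,\Lambda\}$.

**The error.** The estimates above give
$$w=a_0|b|^2\eta\chi\sin^2\omega t+O\big(\eta(\epsilon^2+1/\omega)\big).$$
We have $C[e]=F[w]$, where $F=Cb^\top PH$ is nonzero and strictly proper. Write $\sin^2\omega t=(1-\cos2\omega t)/2$ and integrate the oscillating part by parts. Then
$$
C[e]=\tfrac12a_0|b|^2\eta\,F[\chi]+O\big(\eta(\epsilon^2+1/\omega)\big).
$$
By injectivity, $F[\chi]\not\equiv0$ on $[0,1]$. Fix $\epsilon$ small and $\omega_0\ge1$ large. Then
$$\|C[e]\|_{[0,1]}\ge c'\sqrt{\omega/\Gamma}\qquad\text{for all }\omega\ge\omega_0 .$$

If $c_*\min\{L,\Lambda\}\ge\omega_0$, take $\omega=c_*\min\{L,\Lambda\}$. Otherwise $\min\{L,\Lambda\}$ is bounded by a constant, and Section 6.1 gives the required bound. ∎

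## 7. Proof of Theorem 3

The control law can be written as $u=\mathcal D[\theta^\top x+\sigma-\gamma u-w+k_gr]$. Equivalently,
$$\gamma u=C[\theta^\top x+\sigma-w+k_gr].$$
So (7) holds with $K=0$ and with $\gamma\Delta_u$ in place of $\Delta_u$. Hence (5), (6) and (8) hold with the same replacement.

(a) One coordinate of $\varphi$ is identically $1$. That coordinate of the second estimate in Lemma 2 reads
$$\langle e\rangle\le c(1+L)/\Gamma .$$
Now (5) gives the upper bounds.

For exactness, put $\varphi_{\rm ref}=(x_{\rm ref},1,-u_{\rm ref})$. This function has norm at least $1$. It is bounded and Lipschitz, by (S), the boundedness of $r$ and the strict properness of $C$. Also $\varphi-\varphi_{\rm ref}=O(\Gamma^{-1/2})$, and $\nu\equiv0$ by Lemma 2.

The case $\kappa=0$ of the proof of (11) now applies word for word, with $\varphi_{\rm ref}$ and $\varphi-\varphi_{\rm ref}$ in place of $x_{\rm ref}$ and $\Delta_x$. Its leading term is $w(0)/|\varphi(0)|^2\neq0$. By (8), $\|\Delta_x\|\ge c'/\Gamma$ for large $\Gamma$, where $c'$ depends on the trajectory.

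(b) Repeat the proof of Lemma 4, with $\xi$ consisting of $x$, the constant $1$, the state of $\mathcal D$, and $r,\dots,r^{(k-1)}$. All terms containing true or estimated parameters again go into $g$, and $|g|\le c|\varphi|$.

The transfer function from $q(d/dt)r$ to $\varphi$ is now $(0,0,-k_g\mathcal D/q)$, of relative degree $d+k$. Since $|\varphi|\ge1$, estimate (14) becomes
$$\int_I|\varphi-p|\le c\,(\tau+R\tau^{d+k})\int_I|\varphi| .$$
Take $\tau=\tau_1/(1+R^{1/(d+k)})$ with a small constant $\tau_1$. Proposition 3 applies with $\rho=0$, and (5) completes the proof. ∎

## 8. Scope

The results determine orders of magnitude, and the constants are not optimized. At a given finite gain, one can use the smaller of the new bound and (3).

As in [1], the predictor is initialized exactly, and there is no noise, delay or unmodelled dynamics. The theorems measure the distance between the adaptive loop and its reference system. They do not claim that adaptation outperforms the linear implementation of [7].
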